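# Homogeneous almost Kähler Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the homogeneous almost Kähler Einstein manifolds of all dimensions. If the scalar curvature is negative, such a manifold comes from a symplectic Lie algebra which is an iterated extension of an abelian algebra by Damek–Ricci algebras with one- or two-dimensional center of the nilradical. We give a standard model, prove that every example is isomorphic to one, and determine when two standard models are isomorphic. This extends Piatetski-Shapiro's description of homogeneous Kähler–Einstein manifolds to non-integrable almost complex structures. As an application we list all metrics that occur up to dimension eight.

## 1 Introduction

A symplectic Lie algebra is a real Lie algebra with a closed non-degenerate 2-form $\omega$. Suppose that $\omega=\langle J\cdot,\cdot\rangle$ for a scalar product and an orthogonal complex structure $J$. Then the simply connected group is an almost Kähler manifold, which is Kähler exactly when $J$ is integrable. More generally, we call a connected almost Kähler manifold $(M,g,J)$ *homogeneous* if the isometries preserving $J$ act transitively.

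Goldberg [Go] conjectured that compact almost Kähler Einstein manifolds are Kähler, and Sekigawa [Se] proved this for non-negative scalar curvature; see the survey [AD]. Without compactness there are homogeneous counterexamples. The first are due to Alekseevskii (see [Be, 14.100]), and Apostolov, Drăghici and Moroianu [ADM] found others on homogeneous bounded domains. This raises the problem of finding all homogeneous almost Kähler Einstein manifolds.

For integrable $J$ and negative scalar curvature, they are the homogeneous bounded domains, which are described by normal $j$-algebras [PS], [DN]. For general $J$ we know of two partial answers. Fernández, Fino and Manero [FFM] classified the six-dimensional solvable examples. Obata [Ob] showed that negative sectional curvature together with a non-positive curvature operator forces complex hyperbolic space.

The aim of this paper is to solve the problem in general. We follow the plan that Fischer [Fi] uses for symplectic Lie algebras with degenerate center: reduce along an isotropic ideal, construct a standard model, and compare standard models. Our Lie algebras have trivial center, which is the case left aside in [Fi]. We therefore take the ideal from the center of the nilradical.

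The main idea is as follows. A minimal such ideal $Z$ has dimension one or two. It determines a symplectic subalgebra $JZ\oplus V\oplus Z$ with a complementary symplectic subalgebra. The complement need not be Einstein, so a direct induction fails. We keep track instead of its action on the layers that have already been split off. A suitable combination of four components of the Einstein equation is then a vanishing sum of squares. This shows that $V\oplus Z$ is of Heisenberg type and that it acts on the earlier layers in a rigid way.

The outcome is a Lie algebra
$$\mathfrak s=\mathfrak a_0\oplus\mathfrak b_r\oplus\dots\oplus\mathfrak b_1,$$
which we call a *tower*. Here $\mathfrak a_0$ is abelian, each $\mathfrak b_i$ is a Damek–Ricci algebra, and the later summands act on the earlier ones subject to explicit matrix identities. Conversely, every tower carries an explicit Einstein metric. A dimension count and the existence of certain rotations decide whether it carries a homogeneous almost Kähler structure. The full statement is Theorem 5.

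For integrable $J$, the decomposition into layers is that of Piatetski-Shapiro [PS], whose argument uses integrability. Three features have no Kähler counterpart:

- the summand $\mathfrak a_0$, on which $\omega$ need not be exact;
- layers with two-dimensional center, along which $J$ rotates, as in the non-Einstein example of Oguro and Sekigawa [OS] on $\mathbb RH^3\times\mathbb R$;
- representations of $\mathfrak{sl}(2,\mathbb R)$ with arbitrary highest weight.

As with normal $j$-algebras, towers come in continuous families, so in general dimension the classification is a structure theorem and not a finite list. We make no claim about the compact Goldberg conjecture.

Section 2.1 reduces the problem to solvable Lie algebras. Sections 2.2 and 2.3 introduce towers and the standard model. Section 2.4 contains the main argument, and Section 2.5 treats isomorphisms. In Section 3 we remove Obata's assumption on the curvature operator, give examples, and classify up to dimension eight.

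## 2 Symplectic Lie algebras with a compatible Einstein metric

For an operator $X$ on a Euclidean space we put $|X|^2=\operatorname{tr}XX^t$. A sum over a subspace means a sum over an orthonormal basis of it. For a representation $\rho$ we write $\rho x$ for $\rho(x)$ and $\rho x^t$ for $\rho(x)^t$.

### 2.1 Einstein solvmanifolds

The Ricci curvature of a nilpotent metric Lie algebra $\mathfrak n$ is
$$\operatorname{Ric}_{\mathfrak n}(x,x)=-\tfrac12|\operatorname{ad}x|^2+\tfrac14\sum_{e,f\in\mathfrak n}\langle[e,f],x\rangle^2. \tag{1}$$
As an operator it commutes with all symmetric derivations [He, Lemma 2.2]. Let $\mathfrak n=\mathfrak n'\ltimes_\rho\mathfrak m$ be an orthogonal semidirect sum, and let $x\in\mathfrak n'$, $y\in\mathfrak m$. Then (1) gives
$$\begin{aligned}\operatorname{Ric}_{\mathfrak n}(x,x)&=\operatorname{Ric}_{\mathfrak n'}(x,x)-\tfrac12|\rho x|^2,\\ \operatorname{Ric}_{\mathfrak n}(y,y)&=\operatorname{Ric}_{\mathfrak m}(y,y)+\tfrac12\sum_{e\in\mathfrak n'}\langle[\rho e,\rho e^t]y,y\rangle.\end{aligned}\tag{2}$$

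Let $\mathfrak r$ be a solvable metric Lie algebra with nilradical $\mathfrak n$, and put $\mathfrak a=\mathfrak n^\perp$. For $A\in\mathfrak a$ write $\operatorname{ad}A|_{\mathfrak n}=S_A+K_A$, with $S_A$ symmetric and $K_A$ skew. Define $H\in\mathfrak a$ by $\langle H,A\rangle=\operatorname{tr}S_A$. We use the following known results.

**Theorem 1.**

(a) (Böhm–Lafuente [BL1], [BL2]) A homogeneous Einstein manifold of negative scalar curvature is isometric to a simply connected solvable Lie group with a left-invariant metric.

(b) (Heber [He], Lauret [La]) The algebra $\mathfrak r$ has $\operatorname{Ric}=-\operatorname{id}$ if and only if $\mathfrak a$ is abelian, all $S_A$ and $K_B$ are mutually commuting derivations of $\mathfrak n$, and
$$\langle A,B\rangle=\operatorname{tr}S_AS_B,\qquad \operatorname{Ric}_{\mathfrak n}=-\operatorname{id}+S_H. \tag{3}$$
In this case $S_H$ is positive definite. Up to isometry, $\mathfrak r$ has only one such metric.

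(c) (Alekseevskii [Al]) Two simply connected completely solvable groups with left-invariant metrics are isometric if and only if their metric Lie algebras are isomorphic.

In the situation of (b) we have $\mathfrak n=[\mathfrak r,\mathfrak r]$. Replacing all $K_A$ by zero gives a completely solvable metric Lie algebra $\mathfrak s$ on the same Euclidean space, the *split form* of $\mathfrak r$. Identify the two groups by the coordinates $n\exp A$. Their Maurer–Cartan forms are then related by
$$\theta_{\mathfrak r}=e^{-K_A}\theta_{\mathfrak s}\quad\text{at the point } n\exp A, \tag{4}$$
where $K_A$ is extended by zero on $\mathfrak a$. In particular, the identification is an isometry.

The next lemma is in the spirit of [GW] and [Ja].

**Lemma 1.** Let $(M,g,J)$ be a homogeneous almost Kähler manifold with $\operatorname{Ric}=-g$, and let $G$ be the identity component of its automorphism group. Then $G$ contains a simply transitive solvable subgroup. The nilradicals of any two such subgroups are conjugate in $G$.

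*Proof.* By Theorem 1 and (4), $M$ is isometric to the group of a split Einstein algebra $\mathfrak s$. This group has trivial center. An isometry commuting with all left translations is the right translation by an element $s$ such that $\operatorname{Ad}(s)$ is orthogonal. The eigenvalues of $\operatorname{Ad}(s)$ are positive, so $s=e$. Hence the identity component of the isometry group acts faithfully on its Lie algebra $\mathfrak i$.

It follows that a Levi subgroup $L$ of $G$ has finite center. In an Iwasawa decomposition $L=N_LA_LK_L$, the factor $K_L$ is therefore compact. Since $M$ is contractible, the isotropy groups of $G$ are its maximal compact subgroups, so $K_L$ fixes a point. Thus the solvable group $B=\operatorname{Rad}(G)N_LA_L$ is transitive.

Let $\mathfrak u$ be the set of elements of $\operatorname{Lie}B$ that act nilpotently on $\mathfrak i$. By Lie's theorem it is a subspace containing the commutator algebra. It meets the isotropy algebra trivially, because elements of the latter act semisimply. Choose a complement $\mathfrak r\supset\mathfrak u$ of the isotropy algebra in $\operatorname{Lie}B$. This is an ideal, and its group acts isometrically with an open orbit, hence transitively. As $M$ is simply connected, the action is simply transitive.

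Now let $\mathfrak r_1$ belong to any simply transitive solvable subgroup of $G$. Its nilradical $\mathfrak n_1=[\mathfrak r_1,\mathfrak r_1]$ acts nilpotently on $\mathfrak i$. A subalgebra of $\operatorname{Lie}L$ consisting of nilpotent elements is conjugate into $\operatorname{Lie}N_L$ [Mo]. After conjugation we therefore have $\mathfrak n_1\subset\mathfrak u$, and $\mathfrak u$ lies in the nilradical of $\mathfrak r$. The nilradicals of $\mathfrak r$ and $\mathfrak r_1$ have equal dimension, by Theorem 1(c) applied to the split forms. Hence $\mathfrak n_1=\mathfrak u$. ∎

### 2.2 Towers

**Definition 2.** A *block* is a Lie algebra $\mathfrak b=\mathbb Rh\oplus V\oplus Z$ with scalar products $(\cdot,\cdot)$ on $V$ and $Z$ such that $d=\dim Z\in\{1,2\}$ and
$$[h,v]=\tfrac12v,\qquad [h,z]=z,\qquad [V,V]\subset Z,\qquad [V\oplus Z,Z]=0$$
for $v\in V$, $z\in Z$. Moreover, the maps $j_z$ defined by $([v,w],z)=(j_zv,w)$ must satisfy $j_z^2=-(z,z)\operatorname{id}$. We write $\dim V=2m$ and allow $m=0$.

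Blocks are Damek–Ricci algebras [DR]. For $d=1$ we get the complex hyperbolic space $\mathbb CH^{m+1}$. For $d=2$ the number $m$ is even and $V\oplus Z$ is a complex Heisenberg algebra; the case $m=0$ is $\mathbb RH^3$.

**Definition 3.** A representation $\rho$ of a block on a Euclidean space is *admissible* if $\rho h$ is symmetric, $|\rho z|$ is constant on the unit sphere of $Z$, and
$$\sum_{z\in Z}[\rho z,\rho z^t]=2d\,\rho h,\qquad [\rho v,\rho z^t]=-\rho(j_zv)^t\quad(v\in V,\ z\in Z). \tag{5}$$

For $d=1$, the first identity says that $(2\rho h,\rho z,\rho z^t)$ is an $\mathfrak{sl}_2$-triple.

**Lemma 4.** Let $\rho$ be admissible. Then $|\rho x|^2=2|\rho h|^2$ for every unit vector $x$ in $V$ or in $Z$, and
$$\tfrac12\sum_{e\in V\oplus Z}[\rho e,\rho e^t]=(m+d)\rho h.$$

*Proof.* Multiply the first identity in (5) by $\rho h$ and take the trace. This gives $\sum_{z}|\rho z|^2=2d|\rho h|^2$, which is the first claim for $Z$.

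Let $v\in V$ and $z\in Z$ be unit vectors. Then $[v,j_zv]=z$, and (5) gives $\rho v^t=[\rho(j_zv),\rho z^t]$. Hence
$$|\rho v|^2=\operatorname{tr}\big(\rho[v,j_zv]\,\rho z^t\big)=|\rho z|^2.$$
By the Jacobi identity and (5),
$$[\rho v,\rho v^t]=[\rho z,\rho z^t]-[\rho(j_zv),\rho(j_zv)^t].$$
Summing over $V$ gives $\sum_v[\rho v,\rho v^t]=m[\rho z,\rho z^t]$. Averaging over a basis of $Z$ shows that this equals $2m\,\rho h$. Adding the first identity in (5) finishes the proof. ∎

**Definition 5.** A *tower* is a Lie algebra $\mathfrak s=\mathfrak a_0\oplus\mathfrak b_r\oplus\dots\oplus\mathfrak b_1$ with $r\geq1$, where the subalgebras $\mathfrak b_i=\mathbb Rh_i\oplus V_i\oplus Z_i$ are blocks and the following hold.

(T1) For $j>i$, the block $\mathfrak b_j$ commutes with $\mathbb Rh_i\oplus Z_i$ and preserves $V_i$. Its representation $\rho_{ij}$ on $V_i$ is admissible.

(T2) The subalgebra $\mathfrak a_0$ is abelian and commutes with all $h_i$ and $Z_i$. It acts on each $V_i$ by symmetric maps, and faithfully on $\bigoplus V_i$.

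Thus a tower is built one block at a time, by letting the part already constructed act on the next $V_i$.

Put $\mathfrak a=\mathfrak a_0\oplus\bigoplus\mathbb Rh_i$ and $\mathfrak n=\bigoplus(V_i\oplus Z_i)$. Then $\mathfrak n$ is the nilradical, and $\mathfrak a$ acts faithfully on it by operators $S_A$. The *canonical metric* makes $\mathfrak a$ and all $V_i$, $Z_i$ mutually orthogonal. It is given by
$$\langle A,B\rangle=\operatorname{tr}S_AS_B\ \text{ on }\mathfrak a,\qquad \langle\cdot,\cdot\rangle=t_i(\cdot,\cdot)\ \text{ on }V_i\oplus Z_i,$$
where
$$t_i=\operatorname{tr}S_{h_i}^2=d_i+\tfrac{m_i}2+\sum_{l<i}|\rho_{li}h_i|^2 .$$
We write $a_i=t_i^{-1/2}$.

**Theorem 2.** The canonical metric of a tower satisfies $\operatorname{Ric}=-\operatorname{id}$. The subspaces $\mathfrak a_0,\mathbb Rh_1,\dots,\mathbb Rh_r$ are mutually orthogonal.

*Proof.* Let $\phi_j(A)$ be the scalar by which $S_A$ acts on $Z_j$. Since $S_A$ is a derivation, $S_Aj_z+j_zS_A=\phi_j(A)j_z$ on $V_j$, and so $\operatorname{tr}S_A|_{V_j}=m_j\phi_j(A)$. For $i<j$, (5) gives
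$$2d_j\operatorname{tr}(S_{h_j}S_A|_{V_i})=\phi_j(A)\sum_{z\in Z_j}|\rho_{ij}z|^2 .$$
Hence $\langle h_j,\cdot\rangle$ is a multiple of $\phi_j$, namely $t_j\phi_j$. This proves the orthogonality and shows that $H=\sum_j(m_j+d_j)h_j/t_j$.

The operator $\operatorname{Ric}_{\mathfrak n}$ commutes with all $S_{h_i}$, so it preserves each $V_j$ and each $Z_j$. By (1), the Ricci operator of $V_j\oplus Z_j$ alone is $-d_j/2t_j$ on $V_j$ and $m_j/2t_j$ on $Z_j$. That is, it equals
$$t_j^{-1}\big(-(d_j+\tfrac{m_j}2)+(m_j+d_j)S_{h_j}\big).$$
By (2) and Lemma 4, each earlier block $i<j$ adds $-|\rho_{ij}h_j|^2/t_j$, and each later block $k>j$ adds $(m_k+d_k)S_{h_k}/t_k$. The total is $-\operatorname{id}+S_H$, and Theorem 1(b) applies. ∎

### 2.3 The standard model

**Definition 6.** A *framing* of a tower consists of the following data. Lengths refer to the canonical metric.

1. A unit vector $z_i\in Z_i$ for each $i$, completed to an orthonormal basis $z_i,z_i'$ if $d_i=2$.
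2. Orthonormal vectors $u_i\in\mathfrak a_0$, one for each $i$ with $d_i=2$.
3. An orthogonal complex structure $J_0$ on the orthogonal complement of the $u_i$ in $\mathfrak a_0$.
4. A linear map $A\mapsto K_A$ from $\mathfrak a$ to the skew derivations of $\mathfrak n$. The $K_A$ must commute with each other and with all $S_B$, and satisfy $K_Az_i=a_i\langle A,u_i\rangle z_i'$ if $d_i=2$.

The $K_A$ automatically preserve all $V_i$ and $Z_i$. The *standard model* $\mathfrak d$ is the Euclidean space $\mathfrak a\oplus\mathfrak n$ with the bracket of $\mathfrak n$, with $\mathfrak a$ abelian, and with $\operatorname{ad}A|_{\mathfrak n}=S_A+K_A$. It carries the 2-form
$$\omega=\omega_0+\sum_{i=1}^ra_i^{-1}\Omega_{z_i},\qquad \Omega_z(x,y)=\langle[x,y],z\rangle, \tag{6}$$
where $\omega_0$ is $\langle J_0\cdot,\cdot\rangle$ extended by zero. We also call the simply connected group of $\mathfrak d$ a standard model.

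**Theorem 3.** Every standard model is an almost Kähler manifold with $\operatorname{Ric}=-g$.

*Proof.* The metric is Einstein by Theorems 2 and 1(b). Each $\Omega_z$ is exact, and $\omega_0$ is closed because it vanishes on $\mathfrak n$. The only brackets with a component in $Z_i$ are $[\mathfrak a,Z_i]$ and $[V_i,V_i]$. So $\omega=\langle J\cdot,\cdot\rangle$, where $J$ is the skew map determined by
$$J(a_ih_i)=z_i,\qquad Jz_i'=u_i,\qquad J|_{V_i}=a_i^{-1}j_{z_i}$$
and by $J_0$. Since $a_ih_i$ is a unit vector and $(z_i,z_i)=a_i^2$, this is an orthogonal complex structure. ∎

### 2.4 Equivalence to the standard model

**Theorem 4.** Let $\mathfrak r$ be a solvable metric Lie algebra with $\operatorname{Ric}=-\operatorname{id}$. Let $J$ be an orthogonal complex structure such that $\omega=\langle J\cdot,\cdot\rangle$ is closed. Then $(\mathfrak r,\langle\cdot,\cdot\rangle,\omega)$ is a standard model.

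*Proof.* We use the notation of Theorem 1(b). A subspace is called *invariant* if all $S_A$ and $K_A$ preserve it. We define $\Omega_z$ as in (6), with the bracket of $\mathfrak r$.

For an endomorphism $E$ and a 2-form $\Omega$, put $E\cdot\Omega=\Omega(E\cdot,\cdot)+\Omega(\cdot,E\cdot)$. The closedness of $\omega$ and the Jacobi identity give, for $A\in\mathfrak a$,
$$\operatorname{ad}A\cdot\omega=\omega(A,[\cdot,\cdot]),\qquad \operatorname{ad}A\cdot\Omega_z=\Omega_{(\operatorname{ad}A)^tz}. \tag{7}$$

We construct the blocks inductively. Suppose that for some $k\ge0$ we have an orthogonal decomposition into invariant subspaces
$$\mathfrak n=\mathfrak n'\oplus\mathfrak m,\qquad \mathfrak m=\bigoplus_{i\le k}(V_i\oplus Z_i),$$
together with vectors $h_i\in\mathfrak a$ of length $a_i^{-1}$, such that the following hold.

(I1) In the split form of $\mathfrak r$, the spaces $\mathfrak b_i=\mathbb Rh_i\oplus V_i\oplus Z_i$ are blocks for $(\cdot,\cdot)=a_i^2\langle\cdot,\cdot\rangle$, and they satisfy (T1). Moreover $S_A|_{Z_i}=a_i^2\langle A,h_i\rangle$.

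(I2) The space $\mathfrak n'$ is a subalgebra. It preserves each $V_i$, commutes with each $Z_i$, and is annihilated by each $S_{h_i}$.

(I3) We have $h_i\in JZ_i\subset\mathfrak a$ and $JV_i=V_i$. For $z_i=a_iJh_i$, the form $a_i^{-1}\Omega_{z_i}$ agrees with $\omega$ on $JZ_i\oplus V_i\oplus Z_i$, and its kernel is the orthogonal complement of this space. If $d_i=2$, then $K_Az_i=a_i\langle A,Jz_i'\rangle z_i'$ for a unit vector $z_i'\in Z_i$ orthogonal to $z_i$.

For $k=0$ there is nothing to check. Assume $\mathfrak n'\neq0$, and let $\rho$ be the representation of $\mathfrak n'$ on $\mathfrak m$.

If $k\ge1$, then $\mathfrak b_k\oplus\dots\oplus\mathfrak b_1$ is a tower. By (3) and (I2), its canonical metric on $\mathfrak m$ is the given one. So Theorem 2 gives $\operatorname{Ric}_{\mathfrak m}=-\operatorname{id}+S_{H_k}$ for a linear combination $H_k$ of the $h_i$. Comparing this with (2) and (3), we obtain
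$$\tfrac12\sum_{e\in\mathfrak n'}[\rho e,\rho e^t]=S_{H-H_k}|_{\mathfrak m}. \tag{8}$$
For $k=0$ this holds trivially with $H_0=0$.

**Step 1: the center of the next block.** Let $Z$ be a minimal non-zero invariant subspace of the center of $\mathfrak n'$. The $S_A$ and $K_A$ commute, so $d=\dim Z\le2$ and $S_A|_Z$ is a scalar $\phi(A)$.

By (7), the form $\omega|_{Z\times\mathfrak n'}$ is annihilated by $\operatorname{ad}H$. All eigenvalues of $\operatorname{ad}H$ on $\mathfrak n$ have positive real part, so this form vanishes. Together with (I3), this shows that $JZ$ lies in $\mathfrak a$ and is orthogonal to all $JZ_i$.

Next, (7) gives $\omega(A,[H,z])=\omega(H,[A,z])$ for $z\in Z$. Since $\operatorname{ad}H$ is invertible on $Z$ and commutes with $\operatorname{ad}A$, there are a unit vector $\zeta\in Z$ and a number $a>0$ with
$$\omega(A,z)=a^{-1}\langle[A,z],\zeta\rangle\qquad(A\in\mathfrak a,\ z\in Z).$$
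Put $p=-J\zeta$. If $d=2$, choose a unit vector $\zeta'\in Z$ orthogonal to $\zeta$ and put $u=J\zeta'$. Taking $z=\zeta$ and $z=\zeta'$, we find
$$\phi(A)=a\langle A,p\rangle,\qquad K_A\zeta=a\langle A,u\rangle\zeta'. \tag{9}$$
If $d=1$, all statements about $u$ and $\zeta'$ are to be omitted.

**Step 2: splitting the symplectic form.** Put $\omega_1=a^{-1}\Omega_\zeta$ and $\omega'=\omega-\omega_1$. Both forms are closed. From (7) and (9) we get
$$\operatorname{ad}p\cdot\omega=\operatorname{ad}p\cdot\omega_1=a\omega_1,\qquad \operatorname{ad}u\cdot\omega=\operatorname{ad}u\cdot\omega_1=-\Omega_{\zeta'} .$$
So $\omega'$ is annihilated by $\operatorname{ad}A$ for $A\in JZ$. Likewise, $\omega_1$ is annihilated by $\operatorname{ad}A$ for $A\in\mathfrak a$ orthogonal to $JZ$.

Let $D$ be $S_p$ extended by zero on $\mathfrak a$. The operator $\operatorname{ad}p$ is normal, and it acts on $\omega_1$ and $\omega'$ with real eigenvalues. Hence $D\cdot\omega_1=a\omega_1$ and $D\cdot\omega'=0$. Writing $\omega_1=\langle J_1\cdot,\cdot\rangle$ and $\omega'=\langle J'\cdot,\cdot\rangle$, this means
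$$DJ_1+J_1D=aJ_1,\qquad DJ'+J'D=0 .$$
Therefore $J_1^2$ and $J'^2$ preserve the eigenspaces of $D$, while $J_1J'$ and $J'J_1$ shift the eigenvalue by $a$ and $-a$. From $(J_1+J')^2=-\operatorname{id}$ we conclude that $J_1J'=J'J_1=0$. Consequently
$$\mathfrak r=\ker\omega'\oplus\ker\omega_1$$
is an orthogonal sum of $J$-stable subspaces. Both summands are subalgebras, being kernels of closed forms. Both are invariant, because a subspace preserved by a normal operator is also preserved by its transpose.

The kernel of $\omega_1$ contains the ideal $\mathfrak m$ and the orthogonal complement of $JZ$ in $\mathfrak a$. By (9), the kernel of $\omega'$ contains $JZ$, and hence also $Z$. So there is an orthogonal decomposition into invariant subspaces
$$\mathfrak n'=Z\oplus V\oplus\mathfrak n'',\qquad \ker\omega'=JZ\oplus V\oplus Z,\qquad \mathfrak n''=\mathfrak n'\cap\ker\omega_1 .$$
Here $JV=V$, and both $V\oplus Z$ and $\mathfrak n''$ are subalgebras. Let $\dim V=2m$.

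For every unit vector $z\in Z$ we have
$$\Omega_z|_{\mathfrak n'}=a\langle I_z\cdot,\cdot\rangle,$$
where $I_z$ is an orthogonal complex structure on $V$, extended by zero. This is clear for $z=\pm\zeta$. For the other $z$ it follows by applying the orthogonal automorphisms $e^{tK_u}$.

Since $S_A$ is a derivation,
$$S_AI_z+I_zS_A=\phi(A)I_z\ \text{ on }V,\qquad\text{so}\qquad\operatorname{tr}S_A|_V=m\phi(A). \tag{10}$$
On $\ker\omega_1$ the operator $D$ anticommutes with $J$, so its trace there is zero. Hence $\operatorname{tr}D=(m+d)a$ and
$$\phi(H)=(m+d)a^2 .$$

We also need the identity
$$\sum_{v\in V}[v,I_zv]=2ma\,z . \tag{11}$$
Call the left side $y$. It lies in $V\oplus Z$. Its $Z$-component is $2ma\,z$, by polarization of $|I_zv|=|z||v|$. By (10) we have $S_Hy=\phi(H)y$. If $y_V$ is the $V$-component of $y$, then (10) also gives $S_HI_zy_V=0$. As $S_H$ is positive definite, $y_V=0$.

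**Step 3: three components of the Einstein equation.** Let $P=D|_{\mathfrak m}$. Let $Q$ be the operator equal to $D-\frac a2$ on $V$ and to $D$ on $\mathfrak n''$.

First, evaluate $\operatorname{Ric}_{\mathfrak n}=-\operatorname{id}+S_H$ on a unit vector $z\in Z$. By (1) and (2),
$$\tfrac m2a^2-\tfrac12|\rho z|^2=-1+(m+d)a^2 .$$
So $|\rho z|^2$ has the constant value $\nu=2-(m+2d)a^2$.

Second, we have $1=|p|^2=\operatorname{tr}D^2$ by (3), and $Q|_V$ is traceless by (10). Thus $1=(d+\frac m2)a^2+|Q|^2+|P|^2$, that is,
$$|P|^2=\tfrac\nu2-|Q|^2. \tag{12}$$

Third, take the trace of the Einstein equation over $V$. Since $\mathfrak n''$ is a subalgebra and $Z$ is central, only the brackets $[V,V]$ and $[V,\mathfrak n'']$ contribute to the positive term of (1). Their contribution is at most that of the $V$-components of the same brackets to the negative term. The $Z$-components of $[V,V]$ contribute $-dma^2$. Hence
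$$\sum_{v\in V}\operatorname{Ric}_{\mathfrak n'}(v,v)\le-dma^2 .$$
On the other hand, (3) and (10) give $\sum_{v}\operatorname{Ric}_{\mathfrak n}(v,v)=-2m+m(m+d)a^2$. Now (2) yields
$$\sum_{v\in V}|\rho v|^2\le4m-2m(m+2d)a^2=2m\nu. \tag{13}$$

**Step 4: a vanishing sum of squares.** Put $T=\sum_{z\in Z}[\rho z,\rho z^t]$. For $A\in\mathfrak a$ we have $[S_A,\rho z]=\phi(A)\rho z$, and therefore
$$\operatorname{tr}(S_A|_{\mathfrak m}\,T)=d\phi(A)\nu .$$
In particular $\operatorname{tr}(PT)=da\nu$. Note also that $\phi(H_k)=0$ by (I2).

All real square matrices satisfy
$$\operatorname{tr}\big([X,X^t][Y,Y^t]\big)=|[X,Y^t]|^2-|[X,Y]|^2 .$$
Multiply (8) by $T$ and take the trace. Since $\rho z$ commutes with $\rho(\mathfrak n')$, the terms coming from $\mathfrak n''$ are non-negative. Dropping them, we get
$$\tfrac12|T|^2+\tfrac12\sum_{z\in Z}\sum_{v\in V}|[\rho v,\rho z^t]|^2\le d(m+d)a^2\nu. \tag{14}$$
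By (11), every unit vector $z\in Z$ satisfies
$$\sum_{v\in V}\operatorname{tr}\big([\rho v,\rho z^t]\,\rho(I_zv)\big)=\sum_{v\in V}\operatorname{tr}\big(\rho z^t\,\rho[I_zv,v]\big)=-2ma\nu. \tag{15}$$

We now expand the following sum and insert (12)–(15):
$$\begin{aligned}
&\tfrac12|T-2daP|^2+\tfrac12\sum_{z\in Z}\sum_{v\in V}\big|[\rho v,\rho z^t]+a\,\rho(I_zv)^t\big|^2\\
&\quad\le d(m+d)a^2\nu-2d^2a^2\nu+2d^2a^2|P|^2-2dma^2\nu+\tfrac{da^2}2\sum_{v\in V}|\rho v|^2\\
&\quad\le a^2\nu\,(dm+d^2-2d^2+d^2-2dm+dm)-2d^2a^2|Q|^2\\
&\quad=-2d^2a^2|Q|^2 .
\end{aligned}$$
It follows that
$$Q=0,\qquad T=2daP,\qquad [\rho v,\rho z^t]=-a\,\rho(I_zv)^t. \tag{16}$$

**Step 5: conclusion.** Put $h=p/a$. Since $Q=0$, the derivation $S_h$ equals $1$ on $Z$, $\frac12$ on $V$ and $0$ on $\mathfrak n''$. Therefore $[V,V]\subset Z$ and $[\mathfrak n'',V]\subset V$. With $(\cdot,\cdot)=a^2\langle\cdot,\cdot\rangle$ and $j_z=aI_z$, the space $\mathbb Rh\oplus V\oplus Z$ is a block.

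This block commutes with the earlier $h_i$ and $Z_i$, by (I1), (I2) and $p\perp h_i$. On each earlier $V_i$, the last two identities in (16) are exactly (5). The norm of $\rho z|_{V_i}$ is constant on the unit sphere of $Z$; for $d=2$ this is because $e^{tK_u}$ preserves $V_i$ and rotates $Z$. So (T1) holds. Together with (9) and Step 2, this proves (I1)–(I3) for $k+1$, with $\mathfrak n''$ in place of $\mathfrak n'$.

The process ends with $\mathfrak n'=0$. Let $\mathfrak a_0$ be the orthogonal complement of the $h_i$ in $\mathfrak a$. It satisfies (T2) by (I1) and (3). Thus the split form of $\mathfrak r$ is a tower with its canonical metric.

The vectors $z_i$, $z_i'$ and $u_i=Jz_i'$, the restriction of $J$ to the complement of the $u_i$ in $\mathfrak a_0$, and the maps $K_A$ form a framing. By (I3), $\omega$ is given by (6). ∎

### 2.5 Isomorphism classes

A framed tower $\mathfrak s$ and its standard model have the same underlying Euclidean space. So we may regard $J$ as a complex structure on $\mathfrak s$.

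**Theorem 5.** Let $(M,g,J)$ be a homogeneous almost Kähler Einstein manifold.

(a) If the scalar curvature is non-negative, then $M$ is Kähler, and it is flat or a flag manifold.

(b) If $\operatorname{Ric}=-g$, then $M$ is isomorphic to a standard model. Conversely, every standard model is such a manifold.

(c) Two standard models are isomorphic as almost Kähler manifolds if and only if there is an isometric Lie algebra isomorphism of their towers that commutes with $J$.

*Proof.* Part (a) is known. For positive scalar curvature, $M$ is compact, so it is Kähler by [Se] and a flag manifold by [Be, Ch. 8]. For zero scalar curvature, $M$ is flat by [AK]. The identity $s^*-s=\frac12|\nabla J|^2$ between the $*$-scalar and scalar curvatures [AD] then gives $\nabla J=0$.

Part (b) follows from Lemma 1 and Theorems 3 and 4.

For (c), let $F$ be an isomorphism of two standard models. By Lemma 1, we may compose $F$ with an automorphism so that it conjugates the first nilradical to the second. After a further left translation, it also preserves the identity elements. Then $dF$ is orthogonal, commutes with $J$, and restricts to a Lie algebra isomorphism of the nilradicals. It preserves the second fundamental forms of the nilradicals. These are given by $\langle\nabla_xy,A\rangle=\langle S_Ax,y\rangle$, so $dF$ is an isomorphism of the towers.

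Conversely, we show that the metric Lie algebra $\mathfrak s$ and the map $J$ determine the manifold. By (4) and (6), the standard model is the group of $\mathfrak s$ with the symplectic form
$$\omega_0-d\vartheta,\qquad \vartheta=\sum_ia_i^{-1}\langle e^{K_A}z_i,\theta_{\mathfrak s}\rangle\ \text{ at the point }n\exp A .$$
All ingredients of this formula can be recovered from $\mathfrak s$ and $J$:

- The form $\omega_0$ is $\langle J\cdot,\cdot\rangle$ on $\mathfrak a$, extended by zero.
- The $Z_i$ are the weight spaces of $\mathfrak a$ on $\mathfrak n\cap J\mathfrak a$.
- The weight of $Z_i$ determines $a_i$ and $h_i$, and then $z_i=a_iJh_i$.
- The map $K_A|_{Z_i}$ is zero if $d_i=1$. If $d_i=2$, it is determined by $K_Az_i=a_i\langle A,Jz_i'\rangle z_i'$, whichever sign of $z_i'$ is chosen. ∎

**Corollary 7.** A homogeneous Riemannian manifold with $\operatorname{Ric}=-g$ admits a homogeneous almost Kähler structure if and only if its split Einstein algebra is a tower with the following two properties. Here $I=\{i: d_i=2\}$.

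1. The number $\dim\mathfrak a_0-|I|$ is even and non-negative.
2. There are commuting skew derivations $K_i$ of $\mathfrak n$, $i\in I$, which commute with all $S_A$, such that $K_i|_{Z_j}\ne0$ exactly for $j=i$.

*Proof.* These conditions say that a framing exists. Given a framing, take $K_i=K_{u_i}$. Conversely, rescale the $K_i$ so that $K_iz_i=z_i'$, and put $K_A=\sum_{i\in I}a_i\langle A,u_i\rangle K_i$. Now apply Theorems 5 and 1(c). ∎

## 3 Examples and classification up to dimension eight

### 3.1 Negative curvature and first examples

**Corollary 8.** A homogeneous almost Kähler Einstein manifold of negative sectional curvature is a complex hyperbolic space with its Kähler structure.

*Proof.* The subalgebra $\mathfrak a$ gives a totally geodesic flat, so $\dim\mathfrak a=1$. Hence $r=1$ and $\mathfrak a_0=0$, and Corollary 7 forces $d_1=1$. The formulas in the proof of Theorem 3 then give the standard complex structure of $\mathbb CH^{m_1+1}$. ∎

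**Example 9.** Let $(d_1,m_1)=(1,m)$, $(d_2,m_2)=(1,0)$ and $\mathfrak a_0=0$. Then $\rho_{12}$ is given by an $\mathfrak{sl}_2$-triple $(X_0,X,X^t)$ in $\mathfrak{sp}(2m,\mathbb R)$. Every nilpotent orbit contains an $X$ belonging to such a triple, and triples with conjugate $X$ are conjugate [CM, Ch. 9].

So every nilpotent orbit of $\mathfrak{sp}(2m,\mathbb R)$ gives a homogeneous almost Kähler Einstein manifold of dimension $2m+4$. By the uniqueness in Theorem 1(b), the metric depends only on the orbit, and the orbits of $X$ and $-X$ give the same metric. For a regular $X$, the nilradical is filiform.

**Example 10.** Take a single block with $(d,m)=(1,3)$. Let $\mathfrak a_0$ be any plane in the three-dimensional space of diagonal matrices in $\mathfrak{sp}(6,\mathbb R)$. The weights of $\mathfrak a$ on $V$ determine this plane up to a finite group. We obtain a two-parameter family of non-isometric examples in dimension ten.

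Here $\omega_0\neq0$, so $\omega$ is not the differential of a left-invariant 1-form. The Ricci form of a left-invariant Kähler metric is always such a differential. Hence $J$ is not integrable.

### 3.2 Dimension at most eight

In the table below, a partition denotes the Jordan type of $X$ in Example 9. Type $(2,2)$ is called definite or indefinite according to the type of the rank two symmetric form $(v,w)\mapsto([Xv,w],z_1)$.

**Theorem 6.** Let $M$ be a homogeneous almost Kähler manifold with $\operatorname{Ric}=-g$ and $\dim M\le8$. Then $M$ is isometric to a Riemannian product of spaces from the following table. Every such product occurs.

| dim | blocks $(d_i,m_i)$ | further data | space |
|---|---|---|---|
| $2m+2$ | $(1,m)$, $0\le m\le3$ | none | $\mathbb CH^{m+1}$ |
| 6 | $(1,1),(1,0)$ | $(2)$ | $Sp(4,\mathbb R)/U(2)$ |
| 8 | $(1,2),(1,0)$ | $(2,1,1)$ | Piatetski-Shapiro's non-symmetric domain |
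| 8 | $(1,2),(1,0)$ | $(2,2)$ definite | $SO_0(2,4)/(SO(2)\times SO(4))$ |
| 8 | $(1,2),(1,0)$ | $(2,2)$ indefinite | the solvmanifold of Example 9 |
| 8 | $(1,2),(1,0)$ | $(4)$ | $G_{2(2)}/SO(4)$ |
| 8 | $(1,2)$ | $\dim\mathfrak a_0=2$ | $\mathbb CH^3$ extended by the diagonal matrices of $\mathfrak{sp}(4,\mathbb R)$ |
| 8 | $(2,2)$ | $\dim\mathfrak a_0=1$ | $SL(3,\mathbb C)/SU(3)$ |
| 8 | $(2,0),(1,1)$ | $\dim\mathfrak a_0=1$ | $\mathbb RH^3\times SL(3,\mathbb R)/SO(3)$ |

*Proof.* Put $\mu=\sum m_i$. A commuting family of symmetric elements of $\mathfrak{sp}(2m,\mathbb R)$ spans at most $m$ dimensions. With Corollary 7 this gives
$$|I|\le\dim\mathfrak a_0\le\mu,\qquad \dim\mathfrak a_0\equiv|I|\pmod 2 .$$
By Lemma 4, a non-zero admissible representation is faithful. So a block acting non-trivially on a two-dimensional $V_i$ must be the block $(1,0)$. Its image is then a Borel subalgebra of $\mathfrak{sl}(2,\mathbb R)$, which has trivial centralizer.

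*Case $\mu=0$.* We get a product of copies of $\mathbb CH^1$.

*Case $\mu=1$.* There is a single non-zero $V_i$, of dimension two. Apart from its own block, it is acted on by nothing, by one block $(1,0)$, or by a one-dimensional $\mathfrak a_0$. The first two cases give $\mathbb CH^2$ and $Sp(4,\mathbb R)/U(2)$, times copies of $\mathbb CH^1$. In the third case $|I|=1$, which gives the last row.

*Case $\mu=2$.* Two blocks $(1,1)$ give $\mathbb CH^2\times\mathbb CH^2$.

A block $(2,2)$ leaves room only for a one-dimensional $\mathfrak a_0$. It is spanned by a Hermitian element of $\mathfrak{sl}(2,\mathbb C)$, and this line is unique up to $SU(2)$.

A block $(1,2)$ is either alone, or accompanied by a two-dimensional $\mathfrak a_0$, or accompanied by a block $(1,0)$. In the second case $\mathfrak a_0$ is unique up to $U(2)$. In the third case we use Example 9. The zero orbit gives $\mathbb CH^3\times\mathbb CH^1$, and up to sign $\mathfrak{sp}(4,\mathbb R)$ has the four non-zero nilpotent orbits listed.

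*Case $\mu=3$.* Only $\mathbb CH^4$ remains.

All listed towers satisfy the conditions of Corollary 7. For the block $(2,2)$, the required derivation is multiplication by $\mathrm i/2$ on $V=\mathbb C^2$ and by $\mathrm i$ on $Z=\mathbb C$. For the block $(2,0)$, it is a rotation of $Z$.

Finally, each tower to which we have given a classical name is isomorphic to the Iwasawa algebra or normal $j$-algebra of that space. The metrics agree by the uniqueness in Theorem 1(b). ∎

In particular, up to dimension six the metric is always Hermitian symmetric, in agreement with [FFM]. Dimension eight is the first in which a homogeneous almost Kähler Einstein metric need not be Kähler for any complex structure, as the symmetric spaces $G_{2(2)}/SO(4)$ and $SL(3,\mathbb C)/SU(3)$ show.
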